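\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Hk}{\mathsf{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Stk}{\mathsf{Stk}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
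\newcommand{\rev}{\mathsf{rev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}

\title[Trace and center from one adjunction]{Traces and Drinfel'd centers of finite Hecke categories\\ from one adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ho and Li that describes the categorical trace and the Drinfel'd center of the finite Hecke category by unipotent character sheaves. It covers mixed, graded, and ungraded sheaves, and both big and small categories. Trace and center are computed together, from a single pair of adjoint kernels between $B(B\times B)$ and $BG$ over $B(G\times G)$. The proof uses no cyclic bar construction, no descent or monadicity theorem, and no rigidity or self-duality of the Hecke category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

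\subsection{Motivation}
Let $G$ be a split connected reductive group with Borel subgroup $B$. Sheaves on $B\backslash G/B$ form a monoidal category under convolution, the finite Hecke category. Ben-Zvi and Nadler \cite{BN} showed, for $D$-modules, that its trace and its center are both the category of Lusztig's unipotent character sheaves. A version for the center of an abelian category is due to Bezrukavnikov--Finkelberg--Ostrik \cite{BFO}.

Ho and Li \cite{HL2} proved the analogous theorem for mixed, graded, and ungraded $\ell$-adic sheaves. The graded case computes the trace and center of the category of complexes of Soergel bimodules, and is the basis of their applications to link homology. Besides a K\"unneth formula, their proof has four steps:
\begin{enumerate}
\item[(i)] augmenting the cyclic bar construction, by way of a functor on $1$-manifolds;
\item[(ii)] verifying a Beck--Chevalley condition for every arrow of the augmented simplex category;
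\item[(iii)] applying Lurie's descent theorem \cite[Corollary 4.7.5.3]{Lu}, which gives the trace;
\item[(iv)] passing to a second convolution product and using self-duality to compare the cosimplicial diagram for the center with the simplicial one for the trace.
\end{enumerate}
In this paper we replace these steps by one adjunction.

\subsection{The approach}

\subsubsection{A Morita context}
Write $\D(-)$ for the category of sheaves and $\Hk=\D(B\backslash G/B)$. The group $G\times G$ contains $B\times B$ and the diagonal $G$. Sheaves on the four resulting double quotients form a matrix of categories, multiplied by convolution:
\[
\begin{pmatrix} A & M\\ N & C\end{pmatrix}
\simeq
\begin{pmatrix} \Hk\otimes\Hk^\rev & \Hk\\ \Hk & \D(\tfrac GG)\end{pmatrix}.
\]
Matrix multiplication gives functors
\[
\Tr(\Hk)=N\otimes_A M\longrightarrow C\longrightarrow \Fun_A(M,M)=\Z(\Hk).
\]
Since the diagonal of $BB$ is smooth and $BB\to BG$ is smooth and proper, the unit of $\Hk$, viewed as an object $\lambda\in N$, has a right adjoint $\rho\in M$. Now $\lambda$ maps $M$ to each of the three categories above, and in each of them $\Hom(\lambda x,\lambda x')\simeq\Hom_M(x,\rho\lambda x')$. The objects $\lambda x$ therefore generate the same subcategory in all three. In the trace and in the center they generate everything. In $C$ they generate the unipotent character sheaves, by definition.

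\subsubsection{Relation to earlier work}
The Morita equivalence between $\mathcal C\boxtimes\mathcal C^\rev$ and the center of a fusion category $\mathcal C$ is due to M\"uger \cite{M} and Ostrik \cite{O}. Our Proposition~\ref{prop:morita} is a one-sided version of a familiar fact about the blocks of a multi-tensor category; see \cite{KZ}. The pattern ``tensor product, kernels, functors'' appears in \cite{BN} for modules over $D$-modules on $BG$. The $2$-category of kernels, and the fact that smooth and proper maps give adjunctions in it, come from Lu--Zheng \cite{LZ}, Fargues--Scholze \cite{FS}, and Heyer--Mann \cite{HM}. The d\'evissage in Lemma~\ref{lem:kunneth} is standard, and the use of pairs of finite spaces in Lemma~\ref{lem:entries} is borrowed from \cite{HL2}. Our contribution is the combination of these ideas into a direct proof.

\begin{rmk}
Zhu \cite[\S8]{Z} treats traces of general convolution categories through the bar complex, and Eteve \cite{E} treats free monodromic Hecke categories. Centers at the triangulated level are studied in \cite{BITV}. Closest in spirit is the route of Gaitsgory--Rozenblyum--Varshavsky \cite{GRV} to ungraded character sheaves as a trace. It goes through the Morita equivalence of Ben-Zvi--Gunningham--Orem \cite{BGO}, inside an enlargement of the theory of DG-categories in which the K\"unneth formula always holds. We need neither of these. Our Morita context is not required to be an equivalence, and we use a K\"unneth equivalence only for $B\backslash G/B$.
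\end{rmk}

\subsection{Notation and conventions}

\subsubsection{Algebraic geometry}
Let $\Stk$ be the category of Artin stacks of finite type with affine stabilizers, over a finite field or its algebraic closure as appropriate. We fix one of the three theories of $\Ql$-sheaves in \cite{HL1}: mixed, graded, or ungraded. We write $\D_c(Z)$ for the constructible complexes on $Z$, and put
\[
\D(Z)=\Ind(\D_c(Z)),\qquad \V=\D(\pt),\qquad \V_c=\D_c(\pt).
\]
Thus $\D(Z)$ is the category $\mathsf{Shv}_?(Z)^{\mathsf{ren}}$ of \cite{HL2}. By definition, the graded theory is obtained from the mixed one by extending scalars from mixed sheaves on a point to graded complexes of vector spaces.

\subsubsection{Category theory}
Categories are $\infty$-categories. We write $\V\Mod$ for presentable $\V$-module categories and continuous functors. Tensor products and functor categories are taken there. For small categories they are taken in $\V_c\Mod$, the idempotent complete stable $\V_c$-module categories and exact functors. The functor $\Ind\colon\V_c\Mod\to\V\Mod$ is symmetric monoidal and preserves colimits; see \cite[Chapter 1, \S7]{GR} and \cite[\S4.8.1]{Lu}.

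\subsubsection{Facts about sheaves}\label{sss:facts}
We use no result of \cite{HL2}, and only the following general properties of sheaves; see \cite{HL1} and \cite[Appendix F]{AGKRRV}.
\begin{enumerate}
\item[(a)] For representable $f$, the functors $f^*,f_*,f_!,f^!$ are continuous and $\V$-linear, and preserve constructibility. They satisfy the usual adjunctions, smooth and proper base change, and the K\"unneth formula $f_*x\boxtimes y\simeq(f\times\mathrm{id})_*(x\boxtimes y)$. For proper $f$ we identify $f_!$ with $f_*$.
\item[(b)] (Poincar\'e duality.) If $f$ is smooth of relative dimension $d$, then $f^!\simeq f^*(d)[2d]$, and the exchange maps commuting $f^!$ with $*$-pullbacks and with $-\boxtimes y$ are invertible.
\item[(c)] The functor $\boxtimes\colon\D(Z)\otimes\D(Z')\to\D(Z\times Z')$ is fully faithful. This is the K\"unneth formula for the $\V$-valued $\Hom$ between constructible complexes.
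\item[(d)] Let $\Corr(\Stk)_{\mathsf{rep};\mathsf{sm}}$ be the category of correspondences $Z\xleftarrow{h}W\xrightarrow{v}Z'$ with $h$ smooth and $v$ representable. Sending such a correspondence to $v_*h^*$ makes $\D$ a lax symmetric monoidal functor to $\V\Mod$.\footnote{This is the coherent form of smooth base change and the K\"unneth formula. Apply Barwick's unfurling \cite[\S\S11--12]{Ba} to the Cartesian fibration classifying $Z\mapsto\D(Z)^{\mathsf{op}}$, $f\mapsto f^*$. By smooth base change the result is a coCartesian fibration over $\Corr(\Stk)_{\mathsf{rep};\mathsf{sm}}$, and by the K\"unneth formula $\boxtimes$ preserves its coCartesian edges.}
\end{enumerate}

\subsection{The main players}

\subsubsection{Hecke categories}
Put $X=BB$, $Y=BG$, and $\Gamma=X\times_YX=B\backslash G/B$. The correspondences
\[
\Gamma\times\Gamma\leftarrow X\times_YX\times_YX\to\Gamma
\qquad\text{and}\qquad
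\pt\leftarrow X\to\Gamma
\]
make $\Gamma$ an algebra in $\Corr(\Stk)$. Their left legs are smooth and their right legs are proper. Applying $\D$ and $\D_c$ gives the big and small Hecke categories $\Hk=\D(\Gamma)$ and $\Hk_c=\D_c(\Gamma)$, with product $\star$ and unit $\delta$.

\subsubsection{Trace and center}
Let $\Hk^\rev$ be $\Hk$ with the product reversed. The trace and center, with their canonical functors, are
\begin{align*}
\Tr(\Hk)&=\Hk\otimes_{\Hk\otimes\Hk^\rev}\Hk, & \tr\colon\Hk&\to\Tr(\Hk), & \tr(x)&=x\otimes\delta\simeq\delta\otimes x,\\
\Z(\Hk)&=\Fun_{\Hk\otimes\Hk^\rev}(\Hk,\Hk), & \z\colon\Z(\Hk)&\to\Hk, & \z(\varphi)&=\varphi(\delta).
\end{align*}
The same formulas in $\V_c\Mod$ define $\Tr(\Hk_c)$ and $\Z(\Hk_c)$.

\subsubsection{Character sheaves}
Consider the horocycle correspondence
\[
B\backslash G/B\xleftarrow{\ p\ }\tfrac GB\xrightarrow{\ q\ }\tfrac GG,
\]
where fractions denote quotients by conjugation. The category $\Ch\subseteq\D(\frac GG)$ of unipotent character sheaves is the closure of $q_!p^*(\Hk)$ under colimits.

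\subsection{The main result}
We prove the following theorem, which is \cite[Theorem 1.5.2]{HL2}. The later results of that paper, on formality and on Hilbert schemes, are not revisited here.

\begin{thm}[Ho--Li]\label{thm:main}
The following hold for mixed, graded, and ungraded sheaves.
\begin{enumerate}
\item[(i)] There are equivalences $\Tr(\Hk)\simeq\Ch\simeq\Z(\Hk)$ of $\V$-module categories which carry $\tr$ to $q_!p^*$ and $\z$ to $p_*q^!$. In particular, $\tr\dashv\z$.
\item[(ii)] The first identifies $\Tr(\Hk_c)$ with the category of compact objects of $\Ch$. This category equals $\Ch\cap\D_c(\frac GG)$, and is the closure of $q_!p^*(\Hk_c)$ under finite colimits and retracts.
\item[(iii)] The second identifies $\Z(\Hk_c)$ with the full subcategory of those $c\in\Ch$ for which $p_*q^!c\in\Hk_c$.
\end{enumerate}
\end{thm}

\subsection{An outline of the paper}
Section~\ref{sec:formal} contains the formal argument, for an abstract Morita context with an adjunction. Section~\ref{sec:geometry} constructs the context and the adjunction for the Hecke category, and deduces Theorem~\ref{thm:main}.

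\section{Morita contexts with an adjunction}\label{sec:formal}

The goal of this section is Proposition~\ref{prop:morita}, which computes a relative tensor product and a functor category at once. We fix the setting in \S\ref{ss:setting} and prove the proposition in \S\ref{ss:compare}.

\subsection{Preliminaries}\label{ss:setting}
Let $\K$ be a category enriched in $\V\Mod$ with two objects $P$ and $Y$. We write $\K(Z,Z')$ for the category of $1$-morphisms $Z\to Z'$, denote composition by juxtaposition, and put
\[
A=\K(P,P),\qquad M=\K(Y,P),\qquad N=\K(P,Y),\qquad C=\K(Y,Y).
\]
Then $A$ is monoidal, $M$ is a left $A$-module, and $N$ is a right $A$-module.

An adjunction $\lambda\dashv\rho$ between $\lambda\in N$ and $\rho\in M$ consists of maps $\eta\colon 1_P\to\rho\lambda$ and $\varepsilon\colon\lambda\rho\to1_Y$ satisfying the triangle identities up to homotopy. This notion depends only on the homotopy bicategory of $\K$. We recall the standard criterion for its existence.

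\begin{lem}\label{lem:criterion}
Let $\lambda\in N$. Suppose that each functor $\lambda(-)\colon\K(Z,P)\to\K(Z,Y)$ has a right adjoint $R_Z$. Suppose also that for all $c\in\K(Z,Y)$ and $y\in\K(Z',Z)$, the mate $R_Z(c)\,y\to R_{Z'}(cy)$ of the associativity constraint is invertible. Then $\lambda\dashv R_Y(1_Y)$.
\end{lem}

\begin{proof}
In the homotopy bicategory, $\lambda(-)$ is a pseudonatural transformation $\K(-,P)\to\K(-,Y)$. The invertible mates make $R$ a pseudonatural transformation right adjoint to it \cite{K}. Now apply the Yoneda lemma for bicategories.
\end{proof}

\subsection{Tensor products and functor categories}\label{ss:compare}
Fix an adjunction $\lambda\dashv\rho$. By a \emph{$\K$-module} we mean an enriched functor $E\colon\K\to\V\Mod$; see \cite{H} for the formalism. On any $\K$-module, $\lambda$ and $\rho$ act by adjoint functors $E(P)\rightleftarrows E(Y)$. Let $E(Y)^\lambda\subseteq E(Y)$ be the closure of $\lambda E(P)$ under colimits.

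\begin{lem}\label{lem:key}
Let $\theta\colon E\to E'$ be a morphism of $\K$-modules which is an equivalence at $P$. Then $\theta$ restricts to an equivalence $E(Y)^\lambda\simeq E'(Y)^\lambda$.
\end{lem}

\begin{proof}
For $x\in E(P)$ and $t\in E(Y)$ we have
\[
\Hom(\lambda x,t)\simeq\Hom(x,\rho t)\simeq\Hom(\theta x,\rho\,\theta t)\simeq\Hom(\theta(\lambda x),\theta t).
\]
The composite is the map induced by $\theta$, because $\theta$ commutes with the actions of $\lambda$, $\rho$, and $\eta$. Since $\theta$ is continuous, we may replace $\lambda x$ by any object of $E(Y)^\lambda$. So $\theta$ embeds $E(Y)^\lambda$ fully faithfully in $E'(Y)^\lambda$. The image is closed under colimits and contains $\lambda E'(P)$, so it is everything.
\end{proof}

\begin{prop}\label{prop:morita}
Suppose that every object of $N$ has the form $\lambda a$, and every object of $M$ has the form $a\rho$, with $a\in A$. Let $C^\lambda\subseteq C$ be the closure of $\lambda M$ under colimits. Then the functors $F(n\otimes x)=nx$ and $\Phi(c)=(x\mapsto xc)$ are equivalences
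\[
N\otimes_AM\xrightarrow[\simeq]{\ F\ }C^\lambda\xrightarrow[\simeq]{\ \Phi\ }\Fun_A(M,M).
\]
\end{prop}

\begin{proof}
Composition gives morphisms of $\K$-modules in the variable $Z$,
\[
\K(P,Z)\otimes_AM\longrightarrow\K(Y,Z)\longrightarrow\Fun_A(\K(Z,P),M).
\]
At $Z=P$ both are the identity of $M$. At $Z=Y$ they are $F$ and $\Phi$. By Lemma~\ref{lem:key}, it suffices to show that $E(Y)^\lambda=E(Y)$ for the two outer modules.

The category $N\otimes_AM$ is generated under colimits by pure tensors. Each has the form $\lambda a\otimes x\simeq\lambda\otimes ax$, so lies in the image of $\lambda$.

On $\Fun_A(M,M)$, the object $\rho$ acts by $\varphi\mapsto\varphi(\rho)$. If $\varphi(\rho)=0$, then $\varphi(a\rho)\simeq a\varphi(\rho)=0$ for all $a$, so $\varphi=0$. Thus the right orthogonal of the image of $\lambda$ is zero, and this image generates.
\end{proof}

\section{Traces and Drinfel'd centers of finite Hecke categories}\label{sec:geometry}

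This section proves Theorem~\ref{thm:main}. We define $\K$ in \S\ref{ss:kernels}, identify $A$, $M$, and $N$ in \S\ref{ss:entries}, and construct the adjunction in \S\ref{ss:adjunction}. The proof concludes in \S\ref{ss:proof}.

\subsection{Kernels over $BG\times BG$}\label{ss:kernels}
We recall the construction of the category of kernels from \cite[\S4.1]{HM}. For a stack $S$, every object of $\Corr(\Stk_{/S})$ is self-dual, so this category is enriched over itself. The forgetful functor to $\Corr(\Stk)$ is lax symmetric monoidal. Stacks over $S$ therefore form a category enriched in $\Corr(\Stk)$, in which the object of maps $Z'\to Z$ is $Z\times_SZ'$. The units are $\pt\leftarrow Z\to Z\times_SZ$, and composition is
\begin{equation}\label{eq:comp}
(Z\times_SZ')\times(Z'\times_SZ'')\xleftarrow{\ h\ }Z\times_SZ'\times_SZ''\xrightarrow{\ v\ }Z\times_SZ''.
\end{equation}

Take $S=Y\times Y$, and keep two objects: $P=X\times X$, and $Y$ with its diagonal map to $S$. Both are classifying stacks of smooth closed subgroups of $G\times G$. Hence $h$, a base change of the diagonal of $Z'$, is smooth, and $v$, a base change of $Z'\to S$, is representable. The units also lie in $\Corr(\Stk)_{\mathsf{rep};\mathsf{sm}}$. Applying \ref{sss:facts}(d), we obtain a category $\K$ as in \S\ref{ss:setting}, with
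\[
\K(Z',Z)=\D(Z\times_SZ'),\qquad xy=v_*h^*(x\boxtimes y).
\]
In particular, $C=\D(Y\times_SY)=\D(\frac GG)$.

\begin{rmk}
The map $v$ is not proper when $Z'=Y$ and $G\neq1$. Using $v_*$ rather than $v_!$ is what makes $C$ act on $M$ through the right adjoint of $q_!p^*$, up to a twist. Using $h^*$ rather than $h^!$ keeps the usual product on $\Hk$.
\end{rmk}

\subsection{Identifying the entries}\label{ss:entries}

\begin{lem}\label{lem:kunneth}
The functor $\boxtimes\colon\Hk\otimes\Hk\to\D(\Gamma\times\Gamma)$ is an equivalence.
\end{lem}

\begin{proof}
The graded case follows from the mixed one by extension of scalars, so consider mixed or ungraded sheaves. By \ref{sss:facts}(c), it suffices to show that external products generate. The Bruhat decomposition stratifies $\Gamma$ by finitely many classifying stacks $j_w\colon BK_w\to\Gamma$ of connected groups $K_w=B\cap wBw^{-1}$. A constructible complex on $\Gamma\times\Gamma$ is thus a finite iterated extension of shifts of objects $(j_w\times j_{w'})_!\mathcal F$, with $\mathcal F$ concentrated in degree $0$. Since $K_w\times K_{w'}$ is connected, $\mathcal F$ is the pullback of some $u\in\V_c$. Then $(j_w\times j_{w'})_!\mathcal F\simeq(u\otimes j_{w!}\Ql)\boxtimes j_{w'!}\Ql$.
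\end{proof}

\begin{lem}\label{lem:entries}
There is a monoidal equivalence $A\simeq\Hk\otimes\Hk^\rev$ under which $M$ and $N$ become $\Hk$ with its standard left and right actions,
\[
(a\otimes b)\,x=a\star x\star b,\qquad x\,(a\otimes b)=b\star x\star a.
\]
Consequently, $N\otimes_AM\simeq\Tr(\Hk)$ and $\Fun_A(M,M)\simeq\Z(\Hk)$.
\end{lem}

\begin{proof}
Call a point of $X\times_Y\dots\times_YX$ a \emph{chain}, and omit from the notation the isomorphisms between the images of its terms in $Y$. Make the identifications
\begin{align*}
P\times_SP&\simeq\Gamma\times\Gamma, & ((x_1,x_2),(x_1',x_2'))&\mapsto((x_1,x_1'),(x_2',x_2)),\\
P\times_SY&\simeq\Gamma, & (x_1,x_2)&\mapsto(x_1,x_2),\\
Y\times_SP&\simeq\Gamma, & (x_1,x_2)&\mapsto(x_2,x_1).
\end{align*}
The middle term of \eqref{eq:comp} then classifies
\begin{itemize}
\item[--] pairs of chains $(x_1,x_1',x_1'')$ and $(x_2'',x_2',x_2)$, for the product of $A$;
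\item[--] chains $(x_1,x_1',x_2',x_2)$, for the action on $M$;
\item[--] chains $(x_2',x_2,x_1,x_1')$, for the action on $N$.
\end{itemize}
In each case $h$ records the consecutive pairs of a chain, and $v$ records its two ends. These are the correspondences that define the algebra $\Gamma\otimes\Gamma^\rev$ in $\Corr(\Stk)$ and its two standard actions on $\Gamma$. The units agree too. So the two structures agree in the homotopy category of $\Corr(\Stk)$.

The higher coherences are automatic. Both structures are defined for an arrow $X\to Y$ in any category with finite limits, compatibly with left exact functors. We may therefore compare them for the universal arrow. It lives in the opposite of the category of maps $I\to J$ of finite spaces, where $I\to J$ stands for $X^I\times_{Y^I}Y^J$. There the object of chains is $\{0,\dots,k\}\to\pt$, and each operation of either structure is a cospan of maps of finite \emph{sets} whose legs are jointly surjective. Such a cospan has a contractible space of automorphisms. Every operation thus lies in a contractible component of its mapping space, so the identification in the homotopy category lifts uniquely.

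Applying $\D$ gives a monoidal functor $\boxtimes\colon\Hk\otimes\Hk^\rev\to A$ compatible with the two actions. It is an equivalence by Lemma~\ref{lem:kunneth}.
\end{proof}

\subsection{The adjunction}\label{ss:adjunction}
Let $d=\dim G/B$, and let $L\in\V$ be the invertible object $\Ql(d)[2d]$.

\begin{prop}\label{prop:adjunction}
The object $\lambda=\delta\in N$ is left adjoint to $\rho=L\otimes\delta\in M$. The induced adjoint functors $M\rightleftarrows C$ are $\lambda x\simeq q_!p^*x$ and $\rho c\simeq p_*q^!c$.
\end{prop}

\begin{proof}
The object $\lambda$ is the kernel of the correspondence
\[
P\xleftarrow{\ \Delta\ }X\xrightarrow{\ \pi\ }Y
\]
over $S$. Here $\Delta$ is smooth and representable, and $\pi$ is smooth and proper with fiber $G/B$. We use the same letters for their base changes. Composition with $\lambda$ is then the functor $\pi_*\Delta^*$ along
\[
P\times_SZ\xleftarrow{\ \Delta\ }X\times_SZ\xrightarrow{\ \pi\ }Y\times_SZ,
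\]
and it has the right adjoint $R_Z=\Delta_*\pi^!$. For $Z=Y$ this diagram is the horocycle correspondence, so $\lambda x\simeq q_!p^*x$ and $R_Y=p_*q^!$.

We check the hypothesis of Lemma~\ref{lem:criterion}. Right multiplication by $y$ is the composite of $-\boxtimes y$, $h^*$, and $v_*$. The maps $\Delta$ and $\pi$ change only the first factor in \eqref{eq:comp}, so they form Cartesian squares with $h$ and $v$. By construction, the constraint $\lambda(xy)\simeq(\lambda x)y$ is pasted from the canonical isomorphisms commuting $\Delta^*$ and $\pi_*$ with these three functors. Its mate is therefore pasted from six exchange maps, each invertible by \ref{sss:facts}(a) or (b):
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{rll}
\Delta_*x\boxtimes y&\to\ \Delta_*(x\boxtimes y)&\quad\text{by the K\"unneth formula,}\\
h^*\Delta_*&\to\ \Delta_*h^*&\quad\text{by smooth base change,}\\
v_*\Delta_*&\to\ \Delta_*v_*&\quad\text{by functoriality of pushforward,}\\
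\pi^!x\boxtimes y&\to\ \pi^!(x\boxtimes y)&\quad\text{since $\pi$ is smooth,}\\
h^*\pi^!&\to\ \pi^!h^*&\quad\text{since $\pi$ is smooth,}\\
v_*\pi^!&\to\ \pi^!v_*&\quad\text{by proper base change, on passing to left adjoints.}
\end{array}
\]
Hence $\lambda$ has the right adjoint $R_Y(1_Y)=p_*q^!(1_Y)$.

The unit $1_Y$ is the pushforward of $\Ql$ along $\frac{\{1\}}{G}\to\frac GG$. By base change, $q^*1_Y$ is the pushforward of $\Ql$ along $\frac{\{1\}}{B}\to\frac GB$, so $p_*q^*1_Y\simeq\delta$. Since $q^!\simeq L\otimes q^*$, we get $R_Y(1_Y)\simeq L\otimes\delta=\rho$. Finally, $\rho(-)$ and $p_*q^!$ agree as functors $C\to M$, because both are right adjoint to $\lambda(-)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{ss:proof}

\subsubsection{Big categories}
By Lemma~\ref{lem:entries}, any $x\in\Hk$ equals $\lambda\,(x\otimes\delta)$ as an object of $N$, and $((L^{-1}\otimes x)\otimes\delta)\,\rho$ as an object of $M$. By Proposition~\ref{prop:adjunction}, we have $\lambda\dashv\rho$ and $C^\lambda=\Ch$. Proposition~\ref{prop:morita} therefore gives equivalences
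\[
\Tr(\Hk)\xrightarrow[\simeq]{\ F\ }\Ch\xrightarrow[\simeq]{\ L\otimes\Phi\ }\Z(\Hk),
\]
where we have twisted the second by the invertible object $L$. Under them,
\[
F(\tr(x))\simeq\lambda x\simeq q_!p^*x,
\qquad
\z(L\otimes\Phi(c))\simeq(L\otimes\delta)\,c=\rho c\simeq p_*q^!c.
\]
Since $q_!p^*$ lands in the full subcategory $\Ch$, the adjunction $q_!p^*\dashv p_*q^!$ restricts to $\tr\dashv\z$. This proves (i).

\subsubsection{The small trace}
Since $\Ind$ is symmetric monoidal and preserves colimits, $\Ind(\Tr(\Hk_c))\simeq\Tr(\Hk)$. Thus $\Tr(\Hk_c)$ is the category $\Ch^c$ of compact objects of $\Ch$. A constructible object of $\Ch$ is compact in $\D(\frac GG)$, hence in $\Ch$. In particular, $q_!p^*(\Hk_c)$ consists of compact generators of $\Ch$, so $\Ch^c$ is its closure under finite colimits and retracts. This closure consists of constructible objects. Hence $\Ch^c=\Ch\cap\D_c(\frac GG)$, which proves (ii).

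\subsubsection{The small center}
By the universal property of $\Ind$, continuous $\Hk$-bimodule functors $\Hk\to\Hk$ are the same as exact $\Hk_c$-bimodule functors $\Hk_c\to\Hk$. So $\Z(\Hk_c)$ is the full subcategory of those $\varphi\in\Z(\Hk)$ with $\varphi(\Hk_c)\subseteq\Hk_c$. We have $\varphi(x)\simeq x\star\varphi(\delta)$, and $\Hk_c$ contains $\delta$ and is closed under $\star$. The condition is therefore equivalent to $\z(\varphi)\in\Hk_c$. Together with (i), this proves (iii). \qed

\begin{thebibliography}{AGKRRV}
\small

\bibitem[AGKRRV]{AGKRRV} D. Arinkin, D. Gaitsgory, D. Kazhdan, S. Raskin, N. Rozenblyum, Y. Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[Ba]{Ba} C. Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. 304 (2017).

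\bibitem[BFO]{BFO} R. Bezrukavnikov, M. Finkelberg, V. Ostrik, \emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules}, Invent. Math. 188 (2012).

\bibitem[BGO]{BGO} D. Ben-Zvi, S. Gunningham, H. Orem, \emph{Highest weights for categorical representations}, arXiv:1608.08273.

\bibitem[BITV]{BITV} R. Bezrukavnikov, A. Ionov, K. Tolmachov, Y. Varshavsky, \emph{Equivariant derived category of a reductive group as a categorical center}, arXiv:2305.02980.

\bibitem[BN]{BN} D. Ben-Zvi, D. Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

\bibitem[E]{E} A. Eteve, \emph{Free monodromic Hecke categories and their categorical traces}, arXiv:2412.13323.

\bibitem[FS]{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GR]{GR} D. Gaitsgory, N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume I}, Amer. Math. Soc., 2017.

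\bibitem[GRV]{GRV} D. Gaitsgory, N. Rozenblyum, Y. Varshavsky, \emph{Applications of (higher) categorical trace II: Deligne--Lusztig theory}, arXiv:2603.26957.

\bibitem[H]{H} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[HL1]{HL1} Q. P. Ho, P. Li, \emph{Revisiting mixed geometry}, arXiv:2202.04833.

\bibitem[HL2]{HL2} Q. P. Ho, P. Li, \emph{Graded character sheaves, HOMFLY-PT homology, and Hilbert schemes of points on $\mathbb C^2$}, arXiv:2305.01306.

\bibitem[HM]{HM} C. Heyer, L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[K]{K} G. M. Kelly, \emph{Doctrinal adjunction}, in Category Seminar, Lecture Notes in Math. 420, Springer, 1974.

\bibitem[KZ]{KZ} L. Kong, H. Zheng, \emph{The center functor is fully faithful}, Adv. Math. 339 (2018).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher algebra}, 2017.

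\bibitem[LZ]{LZ} Q. Lu, W. Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma 10 (2022).

\bibitem[M]{M} M. M\"uger, \emph{From subfactors to categories and topology II: The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra 180 (2003).

\bibitem[O]{O} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. (2003).

\bibitem[Z]{Z} X. Zhu, \emph{Tame categorical local Langlands correspondence}, arXiv:2504.07482.

\end{thebibliography}

\end{document}
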